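\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Convergence Rates for Archimedean Copula Estimation\\ through the Kendall Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The generator of a $d$-dimensional Archimedean copula is restricted only in shape. Genest, Ne\v{s}lehov\'a and Ziegel estimate it by the finite mixture that reproduces the empirical Kendall distribution. Their estimator is now known to be consistent in every dimension, but its rate of convergence has remained open for $d\ge3$. We show that the copula is a H\"older continuous function of its Kendall distribution, and hence that the estimator has a polynomial rate uniformly over all Archimedean copulas. The best uniform exponent is $(3/4)^{d/2}$, up to a factor polynomial in $d$. For regular generators we find the exact exponent. At the independence, Gumbel, Frank and Joe copulas, the estimator is asymptotically normal at the rate $n^{-1/2}$ if $d\le6$, whereas for $d\ge8$ its rate is the slower $n^{-1+\cos(2\pi/(d-1))+o(1)}$.
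\end{abstract}

\section{Introduction}

An Archimedean copula is a distribution function on $[0,1]^d$ of the form
\begin{align}\label{arch}
C(u)=\psi\{\psi^{-1}(u_1)+\cdots+\psi^{-1}(u_d)\}.
\end{align}
Such copulas are common in survival analysis, insurance and hydrology, because one univariate function describes the dependence among all $d$ variables. McNeil and Ne\v{s}lehov\'a \cite{MN} showed that \eqref{arch} is a copula exactly when the generator $\psi$ is $d$-monotone. Estimating $\psi$ is therefore a shape-restricted problem, and needs no smoothing parameter.

The usual nonparametric method passes through the Kendall distribution $K$, the distribution function of $C(U)$ for $U\sim C$. It can be estimated from ranks at the rate $n^{-1/2}$; see \cite{BGGR} for the limit theory. For $d=2$, Genest and Rivest \cite{GR} recovered $\psi$ from $K$ by an explicit formula. For general $d$, Genest, Ne\v{s}lehov\'a and Ziegel \cite{GNZ} estimated $C$ by an Archimedean copula $\hat C_n$ whose Kendall distribution is the empirical one. This estimator has been used in multiple testing \cite{ND} and extended to Archimax copulas \cite{NHT}. It is consistent provided that $K$ determines $C$. That property was proved for $d=3$ and conjectured in general in \cite{GNZ} (see also Remark~5.6 of \cite{KDT}), and the conjecture was recently proved by Dietrich \cite{D}. These results are qualitative. To our knowledge, neither a rate of convergence nor a limit law for $\hat C_n$ has been obtained for any $d\ge3$.

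Our approach comes from Wang and Ghosal \cite{WG}, who derived posterior contraction rates for $k$-monotone densities. They write such a density as a mixture of scaled beta kernels and replace it by a finite mixture, which has the same shape. Their prior concentration estimates then concern finitely many weights and support points. The same reduction is available here, since $-\psi'$ is a $(d-1)$-monotone density. Between two finite mixtures we can move the weights linearly and differentiate the support points. We bound the derivative independently of the number of components, so that the bound passes to all generators.

This gives a H\"older inequality between Archimedean copulas and their Kendall distributions, and a polynomial rate for $\hat C_n$ without any assumption on the generator. The exponent is $(3/4)^{d/2}$ up to a polynomial factor, and we show that $\hat C_n$ can be this slow. For regular generators, the H\"older inequality starts a linearization that yields the exact exponent, and a central limit theorem where the rate is $n^{-1/2}$. From dimension eight on, $\hat C_n$ fails to be $\sqrt n$-consistent even when the coordinates are independent.

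Several classical ideas enter the proofs. The bound on the derivative combines Doeblin's coupling with the threshold $1/4$ for chain sequences \cite{Wall}. The change of regime has the same spectral origin as the one for cyclic P\'olya urns \cite{J}. Related oscillating solutions of high-order differential equations were found by Kozlov \cite{Ko}.

Section~\ref{sec:prelim} describes the mixture representation and the estimator. Uniform rates are given in Section~\ref{sec:uniform} and exact rates in Section~\ref{sec:exact}. Section~\ref{sec:appl} treats standard families, and Section~\ref{sec:summary} concludes. The proofs are in Section~\ref{sec:proofs} and the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$, $k=d-1$ and $m=d-2$. We write $\|\cdot\|_1$ for the $\mathbb L_1$-norm on $[0,1]$, $\|\cdot\|_\infty$ for the supremum norm, and $\|\cdot\|_{(\eta)}$ for the supremum norm on $[\eta,1-\eta]^d$, where $0<\eta<1/2$. For a vector $v$, let $\osc v=\max_jv_j-\min_jv_j$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants.

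A generator is a continuous function $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ that is nonincreasing, and strictly decreasing where it is positive. The next result rests on Williamson's representation \cite{W}.

\begin{proposition}[Mixture representation, \cite{MN}]
Formula \eqref{arch} defines a copula if and only if
\begin{align}\label{mix}
\psi(r)=\E(1-r/R)_+^{k}
\end{align}
for a random variable $R\in(0,\infty)$. In that case, let $Y=RS$, where $S$ is uniform on the unit simplex of $\RR^d$ and independent of $R$. Then each $Y_l$ has survival function $\psi$, the vector $U=(\psi(Y_1),\ldots,\psi(Y_d))$ has distribution function $C$, and $C(U)=\psi(R)$.
\end{proposition}

Thus $K$ is the distribution function of $\psi(R)$. Rescaling $R$ changes neither $C$ nor $K$. Since $K(w-)=\P\{R>\psi^{-1}(w)\}$, formula \eqref{mix} gives
\begin{align}\label{adm}
K(w-)>w\quad\text{for all }w\in(0,1).
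\end{align}
We call $\psi$ a finite mixture if $R$ has finite support. The first part of the following lemma is the construction of \cite{GNZ}.

\begin{lemma}[Finite mixtures]\label{lem:finite}
(a) Let a distribution function $K$ satisfy \eqref{adm} and be carried by points $0=w_1<\cdots<w_J<1$ with masses $p_i\ge0$. Then there are unique numbers $1=z_1<\cdots<z_J$ with
\begin{align}\label{rec}
\sum_{j<i}p_j(1-z_j/z_i)^k=w_i,\qquad 2\le i\le J,
\end{align}
and $K$ is the Kendall distribution of the finite mixture with $\P(R=1/z_i)=p_i$.

(b) For every $\psi$ of the form \eqref{mix}, there are finite mixtures $\psi_N$ such that $\psi_N\to\psi$ uniformly, $\psi_N^{-1}\to\psi^{-1}$ pointwise on $(0,1)$, and their Kendall distributions converge to $K$ in $\mathbb L_1$.
\end{lemma}

Consider $n$ independent observations with continuous margins and Archimedean copula $C$. Only ranks will be used, so we may take the observations to be $U_1,\ldots,U_n\sim C$. With inequalities understood coordinatewise, put
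\[
W_j=\frac1{n+1}\#\{i:U_i<U_j\},\qquad V_j=C(U_j),
\]
and let $K_n$ be the empirical distribution function of $W_1,\ldots,W_n$. The $l$ observations with the smallest first coordinates have $W_j\le(l-1)/(n+1)$. Hence $K_n$ satisfies \eqref{adm}.

\begin{definition}[The estimator of \cite{GNZ}]
The estimator $\hat C_n$ is the copula of the finite mixture that Lemma~\ref{lem:finite}(a) assigns to $K_n$.
\end{definition}

\section{Uniform Convergence Rates}\label{sec:uniform}

Put $\gamma_d=10^{-8}d^{-12}(3/4)^{d/2}$ and $A_d=4d^2/\gamma_d^2$. Only the exponential factor has been optimized.

\begin{theorem}[H\"older continuity of the inversion]\label{thm:stab}
Let $C_0,C_1$ be $d$-dimensional Archimedean copulas with generators $\psi_0,\psi_1$ and Kendall distributions $K_0,K_1$. Then
\begin{align}\label{holder}
\|C_0-C_1\|_\infty\le A_d\|K_0-K_1\|_1^{\gamma_d}.
\end{align}
Moreover, for all $w\in(0,1)$ and $\rho\ge1$,
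\begin{align}\label{holder2}
|\psi_0(\rho\psi_0^{-1}(w))-\psi_1(\rho\psi_1^{-1}(w))|\le\rho A_d\|K_0-K_1\|_1^{\gamma_d}.
\end{align}
\end{theorem}

The case $K_0=K_1$ is the theorem of \cite{D}, which our proof does not use.

\begin{theorem}[Worst-case rate]\label{thm:worst}
(a) For every $d$-dimensional Archimedean copula and every $n$,
\[
\E\|\hat C_n-C\|_\infty\le2A_d\,n^{-\gamma_d/2}.
\]
(b) For every $d\ge16$ there is an Archimedean copula, for which $R$ has a smooth positive density, such that
\[
\liminf_{n\to\infty}\P\big(\|\hat C_n-C\|_\infty\ge n^{-20d^{-1}(3/4)^{d/2}}\big)>0.
\]
\end{theorem}

Consequently, if $a_d$ is the supremum of all $a$ with $\sup_C\E\|\hat C_n-C\|_\infty\lesssim n^{-a}$, then $a_d^{1/d}\to\sqrt3/2$. Part (b) also shows that, for $d\ge16$, inequality \eqref{holder} fails for every exponent above $40d^{-1}(3/4)^{d/2}$, whatever the constant.

\section{Exact Rates for Regular Generators}\label{sec:exact}

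Suppose now that $R$ has a continuous positive density $f_R$ on $(0,\infty)$. For $t<0$, define $x(t)$ by $\P(R>e^{-x(t)})=e^t$, and put
\begin{align}\label{sigma}
\sigma(t)=x'(t)=\frac{\P(R>r)}{rf_R(r)},\qquad r=e^{-x(t)}.
\end{align}
We assume one of the following conditions.
\begin{itemize}
\item[(C1)] As $t\to-\infty$, $\sigma(t)\to\xi\in[0,\infty)$, and $\sigma(t+s)/\sigma(t)\to1$ locally uniformly in $s$.
\item[(C2)] For some $T>0$, $\sigma(t-T)=\sigma(t)$ for all $t\le-1$.
\end{itemize}
Condition (C1) is of von Mises type and covers the usual families. Condition (C2) is needed for Theorem~\ref{thm:worst}(b). Let $\beta_d(\xi)$ be the smallest real part of a nonzero root $\lambda$ of
\begin{align}\label{char}
\prod_{i=1}^{d-1}\Big(1-\frac{\lambda}{1+i\xi}\Big)=1.
\end{align}

\begin{theorem}[Exact rate and asymptotic normality]\label{thm:exact}
Assume (C1) or (C2). There is a number $\beta>0$, equal to $\beta_d(\xi)$ under (C1), with the following properties.
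\begin{itemize}
\item[(a)] For all $\eta$ and all $\epsilon>0$, $\E\|\hat C_n-C\|_{(\eta)}\lesssim n^{-\min(\beta,1/2)+\epsilon}$.
\item[(b)] If $\beta>1/2$, then for every $\eta$, $\sqrt n(\hat C_n-C)$ converges weakly to a centered Gaussian process in the space of continuous functions on $[\eta,1-\eta]^d$.
\item[(c)] If $\beta\le1/2$, then for all small $\eta$ and all $\epsilon>0$,
\[
\liminf_{n\to\infty}\P\big(\|\hat C_n-C\|_{(\eta)}\ge n^{-\beta-\epsilon}\big)>0.
\]
\end{itemize}
\end{theorem}

The exponent $\beta$ measures how quickly the recursion \eqref{rec} forgets its first steps. Those steps use the smallest $W_j$, whose relative errors are large.

\begin{proposition}[The critical dimension]\label{prop:beta}
We have $\beta_d(0)=1-\cos(2\pi/(d-1))$. If $d\le6$, or if $d=7$ and $\xi>0$, then $\beta_d(\xi)>1/2$. If $d\ge8$, then $\beta_d(\xi)<1/2$ for all small $\xi\ge0$.
\end{proposition}

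\section{Applications to Standard Families}\label{sec:appl}

For a completely monotone generator, differentiating \eqref{mix} gives the positive density $f_R(r)=(-1)^dr^{k}\psi^{(d)}(r)/k!$. Condition (C1) can then be checked from \eqref{sigma}.

The Gumbel generator is $\exp(-r^a)$ with $0<a\le1$, and $a=1$ gives independence. Here $f_R(r)\sim cr^{ad-1}\exp(-r^a)$ as $r\to\infty$, so $\sigma(t)\sim1/(a|t|)$. The Joe generator and the Frank generator with positive parameter have the form $\sum_{i\ge1}c_ie^{-ir}$ with $c_i\ge0$ and $c_1>0$. Then $f_R(r)\sim cr^ke^{-r}$ and $\sigma(t)\sim1/|t|$. In all these cases (C1) holds with $\xi=0$. For the Clayton generator $(1+r)^{-1/\xi}$ with $\xi>0$, we have $f_R(r)\sim cr^{-1-1/\xi}$ and $\sigma(t)\to\xi$. Theorem~\ref{thm:exact} and Proposition~\ref{prop:beta} now give the following.

\begin{corollary}
At the independence, Gumbel, Frank and Joe copulas, $\sqrt n(\hat C_n-C)$ is asymptotically Gaussian on compact subsets of $(0,1)^d$ if $3\le d\le6$. For $d\ge7$, the exact rate exponent, in the sense of Theorem~\ref{thm:exact}(a) and (c), is $1-\cos(2\pi/(d-1))$. At the Clayton copula, asymptotic normality holds for all $\xi>0$ if $d\le7$, whereas $\sqrt n$-consistency fails for small $\xi$ if $d\ge8$.
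\end{corollary}

For $d=7,8,10$ and $20$, the exponent $1-\cos(2\pi/(d-1))$ is $0.500$, $0.377$, $0.234$ and $0.054$, respectively.

\section{Summary, conclusions and further directions}\label{sec:summary}

By reducing to finite mixtures, we obtained a modulus of continuity for the inversion of the Kendall distribution. From it we derived the worst-case rate of $\hat C_n$ and its exact rate at regular generators. The slow rates belong to the method and not to the estimation problem. Indeed, the empirical copula is $\sqrt n$-consistent in the supremum norm, and so is any Archimedean copula that minimizes the distance to it within $1/n$.

We have not determined the polynomial factor in $a_d$, or a limit law when $\beta\le1/2$. Parts (a) and (b) of Theorem~\ref{thm:exact} concern compact subsets of $(0,1)^d$. Extending them to the whole cube may require conditions on $R$ near zero.

\section{Proofs}\label{sec:proofs}

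\subsection{Proof of the uniform upper bounds}

Write $\gamma=\gamma_d$. The following lemma is proved in the appendix. Its bound does not depend on the number of atoms.

\begin{lemma}[Loss of memory]\label{lem:memory}
Let $\nu$ be a finite measure on $[1,\infty)$ with finite support and $\nu(\{1\})>0$, and put $N_j(z)=\int_{(0,z]}(z-v)^j\,d\nu(v)$. For $s>1$, define $F_s$ recursively on $(s,\infty)$ by
\[
N_m(z)F_s(z)=N_0(s)(z-s)^m+\int_{(s,z]}(z-v)^mF_s(v)\,d\nu(v).
\]
Then $0\le F_s\le1$, and $|F_s(z')-F_s(z)|\le2\{N_m(s)/N_m(z)\}^{2\gamma}$ for $s<z\le z'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:finite}(b), we may assume that $\psi_0$ and $\psi_1$ are finite mixtures. Let $\Delta=K_1-K_0$ and $K_\theta=K_0+\theta\Delta$ for $0\le\theta\le1$. Each $K_\theta$ satisfies \eqref{adm} and has masses $p_i(\theta)$ on a common set $0=w_1<\cdots<w_J$. By the implicit function theorem, the solutions $z_i(\theta)$ of \eqref{rec} are continuously differentiable. Let $\psi_\theta$ and $C_\theta$ be the resulting generator and copula. Suppressing $\theta$, put
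\[
\Psi(z)=\psi_\theta(1/z)=\sum_ip_i(1-z_i/z)_+^k,\qquad\nu=\sum_ip_iz_i\delta_{z_i},\qquad b(z)=z\Psi'(z)=kz^{-k}N_m(z).
\]
Then $\Psi$ is continuously differentiable in $(\theta,z)$, $b\le1$, and $zb(z)$ is nondecreasing.

For $z>1$, let $H(z)=-\partial_\theta\Psi(z)/b(z)$, so that $\partial_\theta\log\Psi^{-1}(w)=H(\Psi^{-1}(w))$. In particular, $\partial_\theta z_i=z_iH(z_i)$ for $i\ge2$. Also $\sum_{z_i\le s}\partial_\theta p_i=\Delta(\Psi(s))$ for $s>1$. Differentiating $z^k\Psi(z)$ in $\theta$ therefore gives
\[
N_m(z)H(z)=\int_{(1,z]}(z-v)^mH(v)\,d\nu(v)-\int_1^z(z-s)^m\Delta(\Psi(s))\,ds.
\]
With $F_s(z)=0$ for $z\le s$, the unique solution of this recursion is
\begin{align}\label{green}
H(z)=-\int_1^\infty F_s(z)\frac{\Delta(\Psi(s))}{N_0(s)}\,ds.
\end{align}

Put $\theta_*=\min(\theta,1-\theta)$. Since $1-(1-v)^k\le kv$ on $[0,1]$, and $K_0(w),K_1(w)\ge w$,
\[
kN_0(s)/s\ge K_\theta(\Psi(s))-\Psi(s)\ge\theta_*|\Delta(\Psi(s))|.
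\]
We also have $kN_0(s)/s\ge b(s)$. A weighted geometric mean of these bounds gives
\begin{align}\label{source}
\frac{|\Delta(\Psi(s))|}{N_0(s)}\le\frac ks\,\theta_*^{\gamma-1}\Big(\frac{|\Delta(\Psi(s))|}{b(s)}\Big)^\gamma.
\end{align}
Next, for $1<z\le z'$ and all $s>1$,
\begin{align}\label{kernel}
\frac z{z'}|F_s(z')-F_s(z)|\le2\min\Big(\frac sz,\frac zs\Big)^{2\gamma}\Big(\frac{b(s)}{b(z)}\Big)^{2\gamma}.
\end{align}
For $s<z$, this follows from Lemma~\ref{lem:memory}. For $z\le s<z'$, the left side is at most $z/s$, and $z/s\le b(s)/b(z)$. For $s\ge z'$, the left side vanishes.

Since $\int_1^\infty|\Delta(\Psi(s))|b(s)\,ds/s=\|\Delta\|_1$, relations \eqref{green}--\eqref{kernel} and H\"older's inequality yield
\begin{align}\label{key}
\frac z{z'}b(z)|H(z')-H(z)|
&\le2k\theta_*^{\gamma-1}\int_1^\infty\min\Big(\frac sz,\frac zs\Big)^{2\gamma}\{|\Delta(\Psi(s))|b(s)\}^\gamma\frac{ds}s\nonumber\\
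&\le\frac{2k}\gamma\,\theta_*^{\gamma-1}\|\Delta\|_1^\gamma.
\end{align}
For $u\in(0,1)^d$, put $z_l'=\Psi^{-1}(u_l)$ and $1/z=\sum_l1/z'_l$. Then $C_\theta(u)=\Psi(z)$, and
\[
\partial_\theta C_\theta(u)=\sum_{l=1}^d\frac z{z_l'}b(z)\{H(z_l')-H(z)\}
\]
if $z>1$. The derivative is zero otherwise. As $\int_0^1\theta_*^{\gamma-1}d\theta\le2/\gamma$, integrating \eqref{key} proves \eqref{holder}. Similarly, with $z'=\Psi^{-1}(w)$ and $z=z'/\rho$, the derivative of $\psi_\theta(\rho\psi_\theta^{-1}(w))$ is $b(z)\{H(z')-H(z)\}$ or zero. This proves \eqref{holder2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(a)]
Given $U_j$, the count $(n+1)W_j$ is binomial with parameters $n-1$ and $V_j$. Hence $\E|W_j-V_j|\le1/(2\sqrt n)+2/(n+1)$. The expected $\mathbb L_1$-distance between $K$ and the empirical distribution function of the $V_j$ is at most $1/(2\sqrt n)$. Thus
\begin{align}\label{Kn}
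\E\|K_n-K\|_1\le2/\sqrt n.
\end{align}
Now apply \eqref{holder} and Jensen's inequality.
\end{proof}

\subsection{Linearization}

Put $G(y)=\psi(e^{-y})$, $g=G'$ and $\phi(y)=(1-e^{-y})_+^k$. The derivative $\phi'$ is Lipschitz and takes values in $[0,1]$. For an arbitrary $R$ and $t<0$, let $x(t)$ and $q(t)$ be the left-continuous $e^t$-quantiles of $-\log R$ and of $K$. We call $x$ the profile. Then
\begin{align}\label{profile}
G(y)=\int_{-\infty}^0\phi(y-x(s))e^s\,ds,\qquad q(t)=G(x(t))=\int_{-\infty}^t\phi(x(t)-x(s))e^s\,ds.
\end{align}
Hats denote the same objects for the estimator. In particular, $\hat q(t)$ is the order statistic $W_{(\lceil ne^t\rceil)}$. A constant may be added to $\hat x$ without changing $\hat C_n$.

From now on, assume (C1) or (C2) and fix $\eta$. For $u\in(0,1)^d$, put $y_l=G^{-1}(u_l)$ and $e^{-y}=\sum_le^{-y_l}$, so that $C(u)=G(y)$. For a function $H$ of $t$, define
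\[
\cD H(u)=g(y)\sum_{l=1}^de^{y-y_l}\{H(x^{-1}(y_l))-H(x^{-1}(y))\}.
\]
Let $\cY$ be a compact interval containing $y,y_1,\ldots,y_d$ for all $u\in[\eta,1-\eta]^d$. Fix $\bar t\in(-1,0)$ with $x(\bar t)>\max\cY+2$.

For $0\le j\le m$ and a locally bounded function $h$ of at most linear growth, put
\[
n_j(t)=\int_{-\infty}^t(e^{x(t)}-e^{x(s)})^je^{x(s)+s}ds,\qquad
h_j(t)=\frac1{n_j(t)}\int_{-\infty}^t(e^{x(t)}-e^{x(s)})^je^{x(s)+s}h(s)\,ds.
\]
Write $\bm h=(h_0,\ldots,h_m)$, $\omega_j=n_j'/n_j$, $M_j(t)=e^{-(j+1)x(t)-t}n_j(t)$ and $a(t)=kM_m(t)=e^{-t}g(x(t))\le1$. The linearization of the map $x\mapsto e^{-t}q(t)$ in \eqref{profile} is
\[
\cL h(t)=\int_{-\infty}^t\phi'(x(t)-x(s))\{h(t)-h(s)\}e^{s-t}ds=a(t)\{h(t)-h_m(t)\}.
\]
Differentiation gives $h_0'=\omega_0(h-h_0)$ almost everywhere, and $h_j'=\omega_j(h_{j-1}-h_j)$ for $j\ge1$. Thus, if $f=\cL h$,
\begin{align}\label{ode}
h=h_m+f/a,\qquad\bm h'=\Omega\bm h+(\omega_0f/a)e_0.
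\end{align}
Here $e_0,\ldots,e_m$ are the unit vectors and $(\Omega v)_j=\omega_j(v_{j-1}-v_j)$, with indices modulo $k$.

Let $\Phi(t,s)$ be the propagator of $\bm h'=\Omega\bm h$. For $s\le t$ it is a stochastic matrix. Let $\|\Phi(t,s)\|$ be its operator norm on $\RR^k$ modulo constant vectors, equipped with the norm $\osc$.

\begin{lemma}[The linear system]\label{lem:linear}
On $(-\infty,\bar t\,]$, for any $\bar t<0$, the following hold.
\begin{itemize}
\item[(a)] $\sigma$ is bounded, $\sigma(t)\asymp\sigma(s)$ for $|t-s|\le1$, $\log\sigma(t)=o(|t|)$, $M_j\asymp\sigma^j$ and $\omega_j\asymp1$.
\item[(b)] There is a $\beta>0$ such that $e^{-(\beta+\epsilon)(t-s)}\lesssim\|\Phi(t,s)\|\lesssim e^{-(\beta-\epsilon)(t-s)}$ for $s\le t$ and each $\epsilon>0$. Under (C1), $\beta=\beta_d(\xi)$. Under (C2), $e^{-\beta T}$ is the spectral radius of $\Phi(-1,-1-T)$ modulo constants.
\item[(c)] For some $c_0>0$, every interval $[s-1,s]$ with $s\le\bar t-1$ contains a point $t_0$ such that $\osc\{\Phi(\bar t,r)e_0\}\ge c_0\|\Phi(\bar t,s)\|$ whenever $|r-t_0|\le c_0$.
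\item[(d)] If $\eta$ is small enough, then $\|\cD h_m\|_{(\eta)}\gtrsim\osc\bm h(\bar t)$ for all solutions of $\bm h'=\Omega\bm h$ on $(-\infty,0)$.
\end{itemize}
\end{lemma}

We borrow the following notation from \cite{EKY}. Write $X\prec Z$, or $X=O_\prec(Z)$, if for all $\epsilon,D>0$ and all large $n$, the inequality $|X|\le n^\epsilon Z$ holds simultaneously for all arguments in the stated range with probability at least $1-n^{-D}$.

Put $t_n=-\log n$. Since $q'=e^ta\sigma$, Lemma~\ref{lem:linear}(a) gives
\begin{align}\label{slope}
1/a(t)\prec1,\qquad e^t/q'(t)\prec1,\qquad t_n\le t\le\bar t.
\end{align}
Variation of constants in \eqref{ode} gives $|h_m(t)-h_m(s)|\le\osc\bm h(s)+\int_s^t\omega_0|f|/a$. Applying it again to bound $\osc\bm h(s)$, we obtain for $t_n\le s\le t\le\bar t$,
\begin{align}\label{lin}
|h_m(t)-h_m(s)|\prec e^{-\beta(s-t_n)}\osc\bm h(t_n)+\int_{t_n}^te^{-\beta(s-r)_+}|f(r)|\,dr,
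\qquad|h(t)-h_m(t)|\prec|f(t)|.
\end{align}

Let $H_r(t)$ be the last coordinate of $\Phi(t,r)e_0$ for $t\ge r$, and zero for $t<r$. Put $\Gamma_u(r)=\omega_0(r)\cD H_r(u)/a(r)$. This kernel is jointly continuous and vanishes for $r$ near $\bar t$. The norm $\|\cD H\|_{(\eta)}$ is at most the oscillation of $H$ on $x^{-1}(\cY)$. Hence, uniformly on $[\eta,1-\eta]^d$ and for each $\epsilon>0$,
\begin{align}\label{duhamel}
|\Gamma_u(r)|\lesssim e^{(\beta-\epsilon)r},\qquad
\cD h_m(u)=\int_{t_n}^{\bar t}\Gamma_u(r)f(r)\,dr+O_\prec\big(n^{-\beta}\osc\bm h(t_n)\big).
\end{align}

Put $\beta_*=\min(\beta,1/2)$ and $f_n(t)=e^{-t}\{\hat q(t)-q(t)\}$.

\begin{lemma}[Error of the estimated profile]\label{lem:profile}
Let $h=\hat x-x$. For $s\le t\le\bar t$ and each $\kappa\in(0,\beta_*]$,
\begin{align}
|f_n(t)|&\prec(ne^t)^{-1/2},\label{noise}\\
|h(t)-h(s)|&\prec(ne^s)^{-\kappa}.\label{B}
\end{align}
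Moreover, $\osc\bm h(t_n)\prec1$, and if also $\kappa\le1/3$, then
\begin{align}\label{rem}
|\cL h(t)-f_n(t)|\prec(ne^t)^{-2\kappa}.
\end{align}
\end{lemma}

\begin{proof}
Let $Q(p)=q(\log p)$. Then $Q(p)\le p$, and $Q$ is Lipschitz away from $p=1$. Write $V_j=Q(\zeta_j)$ with $\zeta_j$ independent and uniform. Bernstein's inequality gives
\begin{align}\label{bern}
\max_j|\sqrt{W_j}-\sqrt{V_j}|\prec n^{-1/2},\qquad\max_i|\sqrt{\zeta_{(i)}}-\sqrt{i/n}|\prec n^{-1/2}.
\end{align}
Sorting does not increase the maximum distance between two vectors. This proves \eqref{noise} for $t\ge t_n$, with any fixed negative upper limit in place of $\bar t$. For $t\le t_n$, we have $\hat q(t)=0$ and $|f_n(t)|\le1$.

The profile $\hat x$ is constant on $(-\infty,t_n]$, so $|h(t_n)-h(s)|\lesssim t_n-s$ there. Hence $\osc\bm h(t_n)\prec1$, and for any $\kappa>0$ it suffices to prove \eqref{B} for $s\ge t_n$.

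We first do so for $\kappa=\gamma/2$. Fix $\delta>0$, and let $t\le\bar t/2$ satisfy $ne^t\ge n^\delta$. Consider the generators with profiles $x(t+\cdot)$ and $\hat x(t+\cdot)$. On the logarithmic scale, they equal $e^{-t}G$ and $e^{-t}\hat G$ to the left of $x(t)$ and $\hat x(t)$, respectively. The $\mathbb L_1$-distance between their Kendall distributions is
\[
\int_{-\infty}^0|f_n(t+s)|e^{2s}\,ds\prec(ne^t)^{-1/2}.
\]
Let $w=\min\{q(t),\hat q(t)\}$ and $c_t=\hat G^{-1}(w)-G^{-1}(w)$. By \eqref{slope} and \eqref{noise}, we may assume that $w\ge q(t+\bar t/4)$. Apply \eqref{holder2} at the level $e^{-t}w$, with the bounded factor $\rho=\exp\{G^{-1}(w)-x(s)\}$. This gives
\[
|\hat G(x(s)+c_t)-q(s)|\prec e^t(ne^t)^{-\gamma/2},\qquad t-3\le s\le t+\bar t/4.
\]
By \eqref{noise}, the same bound holds for $|\hat G(\hat x(s))-q(s)|$. For $s\in[t-2,t+\bar t/2]$ and small $\epsilon$, the monotonicity of $\hat G$ and \eqref{slope} therefore place $\hat x(s)-c_t$ between the two values $x(s\pm n^\epsilon(ne^t)^{-\gamma/2})$. Thus $|h(s)-c_t|\prec(ne^t)^{-\gamma/2}$ on this window. Chaining $O(\log n)$ overlapping windows proves \eqref{B} with $\kappa=\gamma/2$ when $ne^s\ge n^\delta$.

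Below this level, $\hat x$ has at most $n^\delta$ jumps. In \eqref{rec} for $K_n$, the mass $P=\sum_{j<i}p_j$ satisfies $w_i\le nP/(n+1)$, by the observation preceding the definition of $\hat C_n$. Hence $P/(n+1)\le P-w_i\le kPz_{i-1}/z_i$, and each jump is at most $\log(k(n+1))$. Since $\delta$ is arbitrary, \eqref{B} holds with $\kappa=\gamma/2$ on the whole range.

Now suppose that \eqref{B} holds for some $\kappa\le1/3$. Taylor's formula in \eqref{profile} gives
\[
|\cL h(t)-f_n(t)|\lesssim\int_{-\infty}^t\{h(t)-h(s)\}^2e^{s-t}ds\prec(ne^t)^{-2\kappa}.
\]
This is \eqref{rem}. Inserting it and \eqref{noise} into \eqref{lin} gives \eqref{B} with every positive exponent up to $\min(2\kappa,\beta_*)$. Finitely many repetitions complete the proof.
\end{proof}

Choose the additive constant in $\hat x$ so that $h_m(\bar t)=0$. Then \eqref{B} gives
\begin{align}\label{close}
|\hat x(s)-x(s)|\prec(ne^s)^{-\kappa},\qquad s\le\bar t,\quad0<\kappa\le\beta_*.
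\end{align}

\begin{lemma}[Expansion of the copula]\label{lem:expand}
Let $\kappa=\beta_*/2$. Let $x^1,x^2$ be profiles satisfying \eqref{close} in place of $\hat x$, with copulas $C^1,C^2$. Put $D=x^2-x^1$ and $|D|_*=\int_{-\infty}^{\bar t}|D(s)|e^{(1-\kappa)s}ds$. Then
\[
\|\cD D_m\|_{(\eta)}\lesssim|D|_*,\qquad\|C^2-C^1-\cD D_m\|_{(\eta)}\prec n^{-\kappa}|D|_*.
\]
\end{lemma}

\begin{proof}
Work within distance one of $\cY$. There $g$ is bounded away from zero, and only $s\le\bar t$ contributes to $G^i$ in \eqref{profile}. Also $|G^i-G|+|g^i-g|\prec n^{-\kappa}$. The function $H=D_m\circ x^{-1}$ satisfies $g(y)H(y)=\int\phi'(y-x(s))D(s)e^sds$. Its supremum and its Lipschitz constant are therefore $O(|D|_*)$, which proves the first claim. Taylor's formula gives
\[
G^2-G^1=-gH+O_\prec(n^{-\kappa}|D|_*).
\]
Define $y_l^i$ and $y^i$ from $G^i$ as $y_l$ and $y$ were defined from $G$. They are within $O_\prec(n^{-\kappa})$ of $y_l$ and $y$. Up to errors $O_\prec(n^{-\kappa}|D|_*)$, the mean value theorem gives successively
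\[
y_l^2-y_l^1=H(y_l),\qquad y^2-y^1=\sum_le^{y-y_l}H(y_l),\qquad G^2(y^2)-G^1(y^1)=g(y)\{y^2-y^1-H(y)\}.
\]
This proves the second claim.
\end{proof}

\subsection{Proof of the exact rates}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a) and (b)]
Apply Lemma~\ref{lem:expand} to $x$ and $\hat x$. By \eqref{close}, $|D|_*\prec n^{-\beta_*}$. Hence $\|\hat C_n-C\|_{(\eta)}\prec n^{-\beta_*}$, and (a) follows because the loss is at most one.

Let $\beta>1/2$, and fix $1/2<\beta''<\beta'<\min(\beta,2/3)$. Use Lemma~\ref{lem:expand}, \eqref{duhamel}, and \eqref{rem} with $\kappa=1/3$, and discard the range $r<t_n/2$ by \eqref{noise}. Uniformly in $u$, this gives
\begin{align}\label{linearterm}
\hat C_n(u)-C(u)=\int_{t_n/2}^{\bar t}\Gamma_u(r)f_n(r)\,dr+o_\P(n^{-1/2}).
\end{align}

We next bound $f_n$ without losing a power of $n$. Let $\mathcal E_n$ be the event that both maxima in \eqref{bern} are at most $n^{-2/5}$, so that $\P(\mathcal E_n)\to1$. Let $p=e^t$ with $t_n/2\le t\le\bar t$. Sorting is an $\ell_1$-contraction, so on $\mathcal E_n$ and for large $n$,
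\[
\sum_{i\le\lceil np\rceil}|W_{(i)}-V_{(i)}|\le\sum_j|\min(W_j,2p)-\min(V_j,2p)|\le\sum_j|W_j-V_j|\Ind\{V_j\le3p\}.
\]
The right side has expectation $O(nK(3p)\sqrt{p/n})$. Moreover, $K(3p)\lesssim p^{1-\epsilon}$ for each $\epsilon>0$, because $Q(p)=p^{1+o(1)}$ as $p\to0$. For $v\le p$, the Lipschitz property of $Q$ gives $\E\Ind_{\mathcal E_n}|V_{(\lceil nv\rceil)}-Q(v)|\lesssim\sqrt{p/n}$. It follows that $\E\Ind_{\mathcal E_n}\int_{t-1}^t|f_n|\lesssim n^{-1/2}e^{-(1/2+\epsilon)t}$. Summing over unit intervals,
\begin{align}\label{tight}
\sqrt n\,\E\Ind_{\mathcal E_n}\int_{t_n/2}^{\bar t}e^{\beta''r}|f_n(r)|\,dr\lesssim1.
\end{align}

The function $e^{-\beta''r}\Gamma_u(r)$ is continuous, vanishes near $\bar t$, and tends to zero uniformly as $r\to-\infty$. In the supremum norm with weight $e^{-\beta''r}$, we can therefore approximate $\Gamma$ by finite sums $\sum_ia_i(u)b_i(r)$, with $a_i$ continuous and $b_i$ smooth and compactly supported. By \eqref{tight}, the resulting error in $\sqrt n$ times \eqref{linearterm} is small in probability, uniformly for large $n$. The space of laws on a separable Banach space is complete in the bounded Lipschitz metric, and the centered Gaussian laws form a closed subset. It thus suffices to prove joint asymptotic normality, with mean zero, of finitely many statistics
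\[
\sqrt n\,I_n,\qquad I_n=\int_0^1J(p)\{W_{(\lceil np\rceil)}-Q(p)\}\,dp,
\]
where $J$ is smooth and compactly supported in $(0,1)$.

Let $B$ be a primitive of $J\circ K$. It is twice continuously differentiable. By Fubini's theorem,
\[
I_n=-\int_0^1\int_{K(w)}^{K_n(w)}J(p)\,dp\,dw=\int B\,d(K_n-K)+O(\|K_n-K\|_\infty\|K_n-K\|_1).
\]
The remainder is $o_\P(n^{-1/2})$, by \eqref{Kn} and the continuity of $K$. Expanding $B(W_j)$ around $V_j$ gives
\[
I_n=\frac1n\sum_j\{B(V_j)-\E B(V_j)\}+\frac1{n(n-1)}\sum_{i\ne j}B'(V_j)\{\Ind(U_i<U_j)-V_j\}+o_\P(n^{-1/2}).
\]
The main term is a centered $U$-statistic with a bounded kernel. Hoeffding's central limit theorem \cite{H} proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(c)]
We show that exchanging two adjacent ranks can change the estimator by nearly $n^{-\beta}$. Take $\eta$ as in Lemma~\ref{lem:linear}(d), put $\kappa=\beta/2$, and fix $\delta\in(0,1)$. By parts (b) and (c) of that lemma, there is a $t_0$ with $L:=ne^{t_0}\asymp n^\delta$ such that
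\begin{align}\label{excite}
\osc\{\Phi(\bar t,r)e_0\}\ge n^{-o(1)}e^{\beta t_0}\quad\text{for }|r-t_0|\le c_0.
\end{align}

\emph{The exchange.} Put $r_0=e^{-x(t_0)}$ and $\ell=c_1r_0\sigma(t_0)$, where $c_1$ is a small constant. Write the observations as $U_{jl}=\psi(Y_{jl})$. Select the two whose first coordinates $U_{j1}$ have ranks $\lceil nq(t_0)\rceil$ and $\lceil nq(t_0)\rceil+1$. Let $E$ be the event that
\begin{itemize}
\item both have $|Y_{j1}-r_0|\le\ell$;
\item one has $(Y_{j2},\ldots,Y_{jd})\in(0,\ell]^{k}$, and the other has $(Y_{j2},\ldots,Y_{jd})\in(\ell,2\ell]^{k}$.
\end{itemize}
The first requirement has probability tending to one. Indeed, by the concentration of uniform order statistics and \eqref{slope}, each of the two values $Y_{j1}$ equals $e^{-x(t)}$ for some $t$ with $|t-t_0|\prec L^{-1/2}$.

If $c_1$ is small, then throughout $[r_0-\ell,r_0+\ell]\times(0,2\ell]^k$ the sum $r$ of the coordinates equals $e^{-x(t)}$ with $|t-t_0|\le c_0/2$. By \eqref{sigma} and Lemma~\ref{lem:linear}(a), the densities of $Y$ and of $Y_1$ on this set satisfy
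\[
k!\,f_R(r)r^{-k}\asymp e^{t_0}r_0^{-d}/\sigma(t_0),\qquad-\psi'\asymp e^{t_0}\sigma(t_0)^m/r_0.
\]
The conditional density of $(Y_2,\ldots,Y_d)$ given $Y_1$ is therefore of order $\ell^{-k}$ there. Conditioning on all first coordinates shows that $\P(E)\gtrsim1$.

On $E$, exchange the first coordinates of the two selected observations. This map is an involution of $E$, preserves Lebesgue measure, and changes the density of the sample by a bounded factor. All the preceding $\prec$ bounds thus hold for both samples, and we work on $E$ from now on.

The two ranks are adjacent, so only the comparison between the selected observations changes. Exactly one $W_j$ changes, by $1/(n+1)$, and hence so does exactly one order statistic $W_{(i)}$. Put $r_1=\log(i/n)$. By \eqref{bern}, \eqref{noise} and \eqref{slope}, $|r_1-t_0|\le c_0/2+O_\prec(L^{-1/2})$.

\emph{The effect on the profile.} Let $x^1,x^2$ be the two estimated profiles, normalized as in \eqref{close}. Label them so that $f_0(t):=e^{-t}\{q^2(t)-q^1(t)\}\ge0$. Then $f_0$ is supported on $(r_2,r_1]$, where $r_2=\log((i-1)/n)$, and $\int f_0\asymp L^{-2}$.

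Let $D=x^2-x^1$ and $f=\cL D$. By \eqref{rec}, $D$ is constant on $(-\infty,r_2]$, where $f$ therefore vanishes. Also $D_m(\bar t)=0$. Write $[f]=\int_{-\infty}^{\bar t}|f(r)|e^{\beta r}dr$, which is finite. From \eqref{lin},
\begin{align}\label{Dbound}
|D(t)-D(s)|\prec|f(t)|+|f(s)|+e^{-\beta s}[f],\qquad|D(s)|\prec|f(s)|+e^{-\beta s}[f]
\end{align}
for all $s\le t\le\bar t$. Subtract the equations \eqref{profile} for the two samples and use \eqref{B}. For $r_2\le t\le\bar t$, this gives
\[
|f(t)-f_0(t)|\prec\int_{-\infty}^t|D(t)-D(s)|(ne^s)^{-\kappa}e^{s-t}ds\lesssim L^{-\kappa}\int_{-\infty}^t|D(t)-D(s)|e^{-(1-\kappa)(t-s)}ds.
\]
Insert \eqref{Dbound}, multiply by $e^{\beta t}$ and integrate. As $\kappa+\beta<1$ and the range of $t$ has length $O(\log n)$, we obtain $[f-f_0]\prec L^{-\kappa}[f]$. Put $\Theta=L^{-2}e^{\beta t_0}\asymp[f_0]$. Since $L\asymp n^\delta$, it follows that
\[
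[f-f_0]\prec L^{-\kappa}\Theta,\qquad|D|_*\prec\Theta.
\]

\emph{The effect on the copula.} Lemma~\ref{lem:expand} and \eqref{duhamel} now give
\[
C^2(u)-C^1(u)=\int_{r_2}^{r_1}\cD H_r(u)\frac{\omega_0(r)f_0(r)}{a(r)}\,dr+O_\prec(L^{-\kappa}\Theta).
\]
In this range, $\|\cD H_r-\cD H_{r_1}\|_{(\eta)}\prec L^{-1}e^{\beta t_0}$, because $\partial_r\Phi(t,r)=-\Phi(t,r)\Omega(r)$. On the other hand, $\|\cD H_{r_1}\|_{(\eta)}\ge n^{-o(1)}e^{\beta t_0}$ by \eqref{excite} and Lemma~\ref{lem:linear}(d). Since $\omega_0/a\gtrsim1$, we conclude that
\[
\|C^2-C^1\|_{(\eta)}\ge n^{-o(1)}\Theta\ge2n^{-\beta-3\delta}
\]
on $E$, outside an event of vanishing probability. At least one of the two estimates then has error at least $n^{-\beta-3\delta}$. The exchange changes probabilities by a bounded factor, so
\[
\P\big(\|\hat C_n-C\|_{(\eta)}\ge n^{-\beta-3\delta}\big)\gtrsim\P(E)-o(1).
\]
As $\delta$ is arbitrary, (c) follows.
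\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
For $\xi=0$, equation \eqref{char} reads $(1-\lambda)^k=1$. This gives the first claim, and the last follows from the continuity of the roots.

Let $k\le6$, and suppose that $\lambda\ne0$ is a root with real part at most $1/2$. Every factor in \eqref{char} then has real part at least $1/2$. The product is strictly monotone in real $\lambda\le1/2$, so $\lambda$ is not real. The arguments of the factors have a common sign. Their absolute values $\vartheta_i\in(0,\pi/2)$ thus have a mean $\bar\vartheta\ge2\pi/k\ge\pi/3$. By the concavity of $\log\cos$, the modulus of the product is at least
\[
\prod_i(2\cos\vartheta_i)^{-1}\ge(2\cos\bar\vartheta)^{-k}\ge1.
\]
It exceeds one if $\xi>0$ or $k<6$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}(b)]
We construct a profile satisfying (C2) with a small $\beta$. Here $m\ge14$, so $\tau_0:=(3/4)^{m/2}\le1/7$. Let $T=(m/2)\log3$, and first consider the step profile $x(t)=\ell\lceil t/T\rceil$. For $1\le v\le2$, the function $h(t)=(-v)^{-\lceil t/T\rceil}$ satisfies $h=h_m$ exactly when
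\[
F(v):=\sum_{l\ge1}\pi_l\{(-v)^l-1\}=0,\qquad\pi_l=e^{-l(T+\ell)}(1-e^{-l\ell})^m.
\]
Clearly $F(1)<0$. As $\ell\to0$, the ratio $\pi_l/\pi_2$ tends to $c_l=\{(l/2)3^{1-l/2}\}^m$, and dominated convergence applies to $F/\pi_2$. We have $c_1=c_3=\tau_0$, $c_2=1$, and $c_{l+1}/c_l<1/30$ for $l\ge3$. At $v=1+7\tau_0$, the even terms of the limiting series contribute at least $14\tau_0$, and the odd terms at least $-13\tau_0$. We may thus fix $\ell>0$ for which $F$ has a zero $v_0\in(1,1+7\tau_0)$.

To smooth the profile, consider any nondecreasing $x$ with $x(t+T)=x(t)+\ell$. Put $\mu_j(t)=\int_{-\infty}^te^{jx(s)+s}h(s)\,ds$ for $1\le j\le k$. The equation $h=h_m$ becomes
\[
\mu_j'(t)=\frac{e^{jx(t)+t}}{n_m(t)}\sum_{l=0}^m\binom ml(-1)^le^{(m-l)x(t)}\mu_{l+1}(t).
\]
Let $\mathcal M$ be the propagator of this system over $[-1-T,-1]$, multiplied on the left by $\mathrm{diag}(e^{-j\ell-T})$. For the step profile, the nonzero solution found above shows that $-1/v_0$ is an eigenvalue of $\mathcal M$. For a smooth strictly increasing profile, the invertible triangular map from $(\mu_j)$ to $\bm h$ shows that $\mathcal M$ is similar to $\Phi(-1,-1-T)$.

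Convolve the step profile with a centered Gaussian density. As the variance tends to zero, the coefficients of the system converge boundedly and almost everywhere on $[-1-T,-1]$, so $\mathcal M$ converges. For a small variance, $\mathcal M$ therefore has an eigenvalue different from one with modulus above $(1+7\tau_0)^{-1}$. Keep this profile on $(-\infty,-1]$, and continue it smoothly with a positive derivative so that $x(0-)=\infty$. Then (C2) holds, and by Lemma~\ref{lem:linear}(b),
\[
\beta\le\frac{7\tau_0}T=\frac{14\,(3/4)^{m/2}}{m\log3}<\frac{20}d\Big(\frac34\Big)^{d/2}<\frac12.
\]
The result follows from Theorem~\ref{thm:exact}(c).
\end{proof}

\section*{Appendix: Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
(a) Condition \eqref{adm} forces $p_1>0$. As $z_i$ runs from $z_{i-1}$ to infinity, the left side of \eqref{rec} increases strictly from $w_{i-1}$ to $K(w_i-)>w_i$. This determines $z_i$, and \eqref{rec} says that $\psi(1/z_i)=w_i$.

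(b) Take finitely valued $R_N\to R$ almost surely. The kernel in \eqref{mix} is a bounded Lipschitz function of $\log R-\log r$, so $\psi_N\to\psi$ uniformly. The inverses converge by strict monotonicity. Finally, the $\mathbb L_1$-distance between the Kendall distributions is at most $\E|\psi_N(R_N)-\psi(R)|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Write $F=F_s$. For $z\ge s$ and $0\le j\le m$, define $\bar F_j$ by
\[
N_j(z)\bar F_j(z)=N_0(s)(z-s)^j+\int_{(s,z]}(z-v)^jF(v)\,d\nu(v).
\]
Then $\bar F_m=F$ on $(s,\infty)$, and $(\bar F_j(s))_j=(1,0,\ldots,0)$. For $s\le a<z$, the binomial theorem gives
\begin{align}\label{convex}
\bar F_j(z)=\sum_{l\le j}\binom jl\frac{(z-a)^{j-l}N_l(a)}{N_j(z)}\bar F_l(a)+\int_{(a,z]}\frac{(z-v)^j}{N_j(z)}F(v)\,d\nu(v).
\end{align}
The weights are nonnegative and sum to one. By induction over the atoms, all $\bar F_j(z)$ with $z\ge a$ lie in the convex hull of the $\bar F_l(a)$. Hence $0\le F\le1$, and $\varrho(z)=\osc(\bar F_j(z))_j$ is nonincreasing. Put
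\[
\Lambda=(m+1)^m,\quad J=140m^2,\quad n_*=143m^4,\quad\tau=\tfrac12(3/4)^{m/2},\quad\vartheta=\tau/(4n_*^2).
\]
Define $a=a_0<\cdots<a_J=b$ by $N_m(a_i)=\Lambda^iN_m(a)$. We claim that
\begin{align}\label{contract}
\varrho(b)\le(1-\vartheta)\varrho(a).
\end{align}
Since $\Lambda^J\le2^{140m^4}$ and $\vartheta/(140m^4)\ge2\gamma$, iterating \eqref{contract} from $a=s$ proves the lemma.

\emph{Case 1: $N_0(a_{i+1})\le2N_0(a_i)$ for some $i$.} Let $\ell=a_{i+1}-a_i$. Minkowski's inequality gives
\[
N_m(a_{i+1})^{1/m}\le N_m(a_i)^{1/m}+\ell N_0(a_{i+1})^{1/m}.
\]
Thus $N_m(a_{i+1})\le(1+1/m)^m\ell^mN_0(a_{i+1})$. By Jensen's inequality, $N_j(a_{i+1})\le e\ell^jN_0(a_{i+1})$ for all $j\le m$. In \eqref{convex}, applied from $a_i$ to $a_{i+1}$, the value $\bar F_0(a_i)$ therefore has weight at least $1/(2e)$ for every $j$. This implies \eqref{contract}.

\emph{Case 2: $N_0(a_{i+1})>2N_0(a_i)$ for all $i$.} Define a Markov chain whose states are the atoms in $(a,b]$, together with absorbing states $\partial_0,\ldots,\partial_m$. Set $F(\partial_l)=\bar F_l(a)$. The transition probabilities $P(z,\cdot)$ from an atom are the weights in \eqref{convex} with $j=m$. Then $PF=F$, and the chain decreases strictly until it is absorbed. Fix $j$ and $j'$. Let $Z,Z'$ be independent chains whose initial laws are the weights in \eqref{convex} for $\bar F_j(b)$ and $\bar F_{j'}(b)$. For all $i,i'$,
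\begin{align}\label{mart}
\bar F_j(b)-\bar F_{j'}(b)=\E\{F(Z_i)-F(Z'_{i'})\}.
\end{align}

\emph{The paths are short.} From $z$, the probability of moving to an atom above $t<z$ is at most $1-N_m(t)/N_m(z)$. Set $N_m=0$ on the absorbing states. Integrating with respect to $dN_m(t)$ gives $\E\{N_m(Z_{i+1})\mid Z_i\}\le N_m(Z_i)/2$. Each chain is therefore absorbed by time $n_*$, except with probability at most $2^{-n_*}\Lambda^J\le1/8$.

\emph{The paths have no long steps.} Group the $J$ cells $(a_i,a_{i+1}]$ into $7m$ consecutive blocks of $20m$ cells. Let $(t,t'']$ be a block and $t'$ its middle grid point. For $z\ge t''$,
\begin{align*}
\int_{(0,t]}(z-v)^md\nu&\le2^{m-1}\{(z-t')^mN_0(t)+N_m(t')\}\\
&\le2^{-9m-1}\{(z-t')^mN_0(t')+N_m(t'')\}\le2^{-9m}\int_{(0,t'']}(z-v)^md\nu.
\end{align*}
The inequality between the two integrals persists for exponents $j<m$, because $(z-v)^{m-j}$ decreases in $v$. Count the initial draw as a step from $b$, and absorption as a move into $(0,a]$. The first step that ends at or below $t''$ then misses the block with probability at most $2^{-9m}$. Hence, with probability at least $1-1/4-14m2^{-9m}\ge1/2$, both chains visit every block and are absorbed by time $n_*$.

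\emph{Two steps overlap well.} On this event, we show that there are steps $z\to v$ of $Z$ and $z'\to v'$ of $Z'$, between atoms, with
\begin{align}\label{cross}
P(z',v)P(z,v')\ge\tau^2P(z,v)P(z',v').
\end{align}
If $\min(z,z')>\max(v,v')$, the ratio of the two products is $\chi^m$, where
\[
\chi=\frac{(z'-v)(z-v')}{(z-v)(z'-v')}=1-\frac{(z-z')(v-v')}{(z-v)(z'-v')}.
\]
If one of the intervals $[v,z]$ and $[v',z']$ contains the other, then $\chi\ge1$ and we are done. Suppose that this never happens. The steps of each path cover the $7m-2$ inner blocks. In those blocks, the paths can then have no common point, and their points must alternate. List these points as $s_1<\cdots<s_N$, where $N\ge14m-4\ge7m+3$, and put $b_i=(s_{i+2}-s_{i+1})/(s_{i+2}-s_i)\in(0,1)$. For the steps $s_{i+3}\to s_{i+1}$ and $s_{i+2}\to s_i$,
\[
1-\chi=b_{i+1}(1-b_i)\le(1+b_{i+1}-b_i)^2/4.
\]
The $N-3$ differences $b_{i+1}-b_i$ sum to less than one, so one of them is at most $1/(7m)$. For that index, $\chi\ge\frac34\{1-1/(7m)\}$. Thus $\chi^m\ge\frac67(3/4)^m\ge\tau^2$, which proves \eqref{cross}.

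\emph{Coupling.} It follows that, for some fixed $i,i'<n_*$, the steps $Z_i\to Z_{i+1}$ and $Z'_{i'}\to Z'_{i'+1}$ satisfy \eqref{cross} with probability at least $1/(2n_*^2)$. Inequality \eqref{cross} implies that $P(z',v)\ge\tau P(z,v)$ or $P(z,v')\ge\tau P(z',v')$. Given $(Z_i,Z'_{i'})=(z,z')$, each of these events has probability at most $S(z,z')/\tau$, where
\[
S(z,z')=\sum_v\min\{P(z,v),P(z',v)\}.
\]
Hence $\E S(Z_i,Z'_{i'})\ge\vartheta$. Since $PF=F$, we have $|F(z)-F(z')|\le\{1-S(z,z')\}\varrho(a)$ for all states. Together with \eqref{mart}, this proves \eqref{contract}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
(a) With $\Delta_s=x(t)-x(t-s)$,
\[
M_j(t)=\int_0^\infty(1-e^{-\Delta_s})^je^{-\Delta_s-s}ds,\qquad\omega_0=\frac1{M_0},\qquad\omega_j=\frac{j\sigma M_{j-1}}{M_j}\quad(j\ge1).
\]
These functions are continuous and positive. Under (C2) they are periodic on $(-\infty,-1]$, which gives (a). Under (C1), the claims about $\sigma$ follow by iterating the ratio condition. That condition also gives $\Delta_s/\sigma(t)\to s$ and $\Delta_s/\sigma(t)\lesssim se^{s/(2d)}$. By dominated convergence,
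\[
M_j/\sigma^j\to j!\Big/\prod_{i=1}^{j+1}(1+i\xi),\qquad\omega_j\to1+(j+1)\xi.
\]

(b) Bounded time intervals affect only the constants, since $\Omega$ is bounded. Under (C2), the matrix $\Phi(-1,-1-T)$ is invertible and has positive entries. Its spectral radius modulo constants thus lies in $(0,1)$, and the spectral radius formula gives the claim.

Under (C1), $\Phi(t+1,t)\to\exp(\Omega_\infty)$ as $t\to-\infty$, where $\Omega_\infty$ is the limit of $\Omega$. The eigenvalues of $-\Omega_\infty$ are the roots of \eqref{char}. Zero is a simple root, and the others have positive real parts. Modulo constants, $\exp(\Omega_\infty)$ therefore has spectral radius $e^{-\beta}$. Choosing a norm in which its operator norm is below $e^{-\beta+\epsilon}$ gives the upper bound.

For the lower bound, write $v=v_1+v_2$, where $v_1$ lies in the spectral subspace for the eigenvalues of modulus $e^{-\beta}$ and $v_2$ in the complementary one. In suitable norms, $\exp(\Omega_\infty)$ multiplies $|v_1|$ by at least $\rho_1>e^{-\beta-\epsilon}$ and $|v_2|$ by at most $\rho_2<\rho_1$. Every sufficiently close matrix then preserves the cone $|v_2|\le|v_1|$ and multiplies $|v_1|$ by at least $e^{-\beta-\epsilon}$ on it.

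(c) Modulo constants, the vectors $v_j(r)=\Phi(\bar t,r)e_j$ satisfy $v_j'=\omega_jv_j-\omega_{j+1}v_{j+1}$. Let $B_j=\max_{[s-1,s]}\osc v_j$ and $B=\max_jB_j\asymp\|\Phi(\bar t,s)\|$. On $[s-2,s+1]$, each $v_j$ has Lipschitz constant $O(B)$. Integrate the equation for $v_j$ over a subinterval of $[s-1,s]$ of length $\ell$ that contains a maximum point of $\osc v_{j+1}$. This gives $B_{j+1}\lesssim B_j/\ell+\ell B$ for all $\ell\le1$, and hence $B_{j+1}\lesssim(B_jB)^{1/2}$. Iteration yields $B\lesssim B_0$. Take for $t_0$ a maximum point of $\osc v_0$, and use the Lipschitz bound.

(d) Suppose that $\cD h_m=0$ on $(0,1)^d$ for a solution $\bm h$. The continuous function $F(r)=rh_m(x^{-1}(-\log r))$ then satisfies $F(r_1+\cdots+r_d)=F(r_1)+\cdots+F(r_d)$ for all positive $r_l$. So $F$ is linear and $h_m$ is constant. The equations $h_j'=\omega_j(h_{j-1}-h_j)$ show that all $h_j$ equal that constant.

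The space of solutions is finite-dimensional, and the kernels of the seminorms $\|\cD h_m\|_{(\eta)}$ decrease as $\eta\downarrow0$. For small $\eta$, the kernel therefore consists of the constants. The equivalence of norms on the quotient space proves (d).
\end{proof}

\end{document}
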